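\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def \mc{\mathcal}
\def \supp{\mathrm{supp}\,}
\def \n{\noindent}

\title{A rescaling proof of the virtual localization formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the localization formula of Chen and Tian,
for virtual orbifolds and for Fredholm systems. Each side of the
formula is deformed without changing its value, and the two
integrands converge to the same form.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we reprove the virtual localization formula of Chen
and Tian \cite{CT}. We treat both the version for virtual orbifolds
\cite[Theorem 4.5]{CT} and the version for Fredholm systems
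\cite[Theorem 6.8]{CT}. They are Theorems \ref{thm_loc} and
\ref{thm_fred} below, where the circle is allowed to be any torus.

The formula for a manifold is due to Berline--Vergne \cite{BV} and
Atiyah--Bott \cite{AB}. Graber--Pandharipande \cite{GP} extended it to
algebraic virtual classes, and their global hypotheses were removed in
\cite{CKL} and \cite{AKLPR}. In symplectic geometry, the formula of
\cite{CT} was applied to Gromov--Witten invariants in \cite{CL}, and
Hirschi \cite{H} proved a version for spaces with a global Kuranishi
chart. With one global smooth chart, the classical formula suffices.
An orbifold Fredholm system, however, only comes with charts of
different dimensions, patched along vector bundles. The difficulty
lies on their overlaps.

The proof in \cite{CT} deals with the overlaps by asserting two
existence statements. One concerns pairs of Thom forms on tubular
neighborhoods of the fixed loci, matching on all overlaps. The other
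concerns a matching family of primitives away from the fixed loci,
for which the usual construction is not available
(\S\ref{sect_model}). Our proof needs neither. We use instead one
explicit map: each point of an overlap is moved in its fiber by $t$
times the vertical part of the generating vector field. The formula
then follows from Stokes' theorem and a change of variables in each
chart. There is no induction over charts, no Gaussian integral or
curvature computation, and no appeal to the classical localization
formula. From \cite{CT} we take only definitions.

Several ingredients are well known. Inserting a function of
$t^2D\lambda$ and rescaling the normal directions is the method of
Bismut \cite{B} (cf. \cite[Chapter 7]{BGV}, \cite{W}). Representatives
of $1$ supported near the zeros of a $1$-form were used by Paradan
\cite{P}. Comparing a space with the normal bundle of its fixed locus
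is the idea of the linearization theorem in \cite{GGK}. Our shrinking
of charts is a variant of those in \cite[\S2.3]{CT} and \cite{MW}. As
far as we know, the fiberwise deformation and its use here are new.

\section{Virtual orbifolds and integration}

In this section we recall the objects involved and prove the little
integration theory that we need.

\subsection{Conventions}

Let $G$ be a torus. Fix an element $u$ of its Lie algebra that
generates a dense subgroup; for $G=S^1$ this means $u\neq0$. Let $v$
be the vector field generated by $u$. Its zero set is the fixed locus.
All equivariant forms are evaluated at $u$. Thus a {\em form} is an
invariant differential form of mixed degree, {\em closed} refers to
$$
D=d-\iota_v,
$$
and an integral is that of the top degree part. Since such $u$ are
dense, our formulas hold as identities of rational functions of $u$.
Local computations on orbifolds are made in uniformizing charts, and
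obvious pull-backs are omitted.

A {\em Thom form} of an oriented equivariant bundle of even rank is an
even closed form with fiber integral $1$ whose support is proper over
the base. We use two standard facts (\cite{MQ},
\cite[Chapter 7]{BGV}). Thom forms exist. If the fixed locus of the
bundle is its zero section, the restriction of a Thom form to the zero
section is invertible, because its degree $0$ part is a nonzero
multiple of the product of the weights.

\subsection{Virtual orbifolds and virtual forms}

A {\em $G$-virtual orbifold} $\mc X$ consists of oriented
$G$-orbifolds $X_I$, $I\subseteq\{1,\ldots,n\}$, called charts, and
oriented equivariant vector bundles of even rank
$$
\phi=\phi_{J,I}:X_{J,I}\to X_{I,J},\qquad I\subseteq J.
$$
Here $X_{J,I}\subseteq X_J$ and $X_{I,J}\subseteq X_I$ are open, and
the orientations are compatible. Identifying each point with its
images gives the {\em virtual space} $X$. Let $[X_I]$ be the image of
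$X_I$ in $X$. We use the patching axioms (\cite[\S2]{CT},
\cite[Definition 2.1]{CLW}) in the following form.
\begin{itemize}
\item[(V1)] For each $p\in X$ there are sets $I_-\subseteq I_+$ such
that $p\in[X_I]$ exactly when $I_-\subseteq I\subseteq I_+$. The sets
$X_{I,J}$ and $X_{J,I}$ are the preimages of $[X_I]\cap[X_J]$.
\item[(V2)] The maps $\phi$ are transitive. For $j\notin I$ write
$E_j$ for the bundle $X_{I\cup\{j\},I}$. As $I$ varies these bundles
correspond under pull-back, and $X_{J,I}=\bigoplus_{j\in J-I}E_j$.
\end{itemize}

A {\em form on $\mc X$} is a family $\alpha=(\alpha_I)$ with
$\alpha_J=\phi^*\alpha_I$. Functions on $\mc X$ are defined in the
same way. A {\em virtual form} is a family $\zeta=(\zeta_I)$ with
$$
\zeta_J=\phi^*\zeta_I\wedge\Theta_{J,I},
$$
where $\Theta_{J,I}$ is a Thom form of $X_{J,I}$. A {\em partition of
unity} is a family of smooth invariant functions $\eta_K\geq0$ on
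$\mc X$, with sum $1$, such that $\eta_K$ vanishes outside $[X_K]$.

\begin{defn}\label{defn_int}
A virtual form $\zeta$ is {\em compactly supported} if, for some
partition of unity, each $\eta_I\zeta_I$ has compact support in $X_I$.
We then set
\begin{equation}\label{eqn_int}
\int_X\zeta=\sum_I\int_{X_I}\eta_I\zeta_I,\qquad
\mu_\zeta(\alpha)=\int_X\alpha\wedge\zeta.
\end{equation}
\end{defn}

\begin{remark}
This is the equivariant integral of \cite[\S4.1]{CT}, with the support
condition spelled out as in \cite[Theorem A]{CLW}. So the partition of
unity is part of the data; for Fredholm systems we write one down in
\S\ref{sect_fred}. If the $\eta_K$ sum to $1$ only on the support of
$\zeta$, we restrict to $\{\sum\eta_K>1/2\}$ and normalize. If the
charts have boundaries and $\zeta$ is supported in the interior, we
delete the boundaries.
\end{remark}

\subsection{Shrinking the charts}

Put $r_j=\sum_{K\ni j}\eta_K$, so that $r=(r_1,\ldots,r_n)$ maps
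$\mc X$ to the cube $[0,1]^n$. For $0<a\leq1$ set
$$
C^a_I=\{c\in[0,1]^n\mid c_i>0\mbox{ for }i\in I,\
c_j<a\mbox{ for }j\notin I\},\qquad X^a_I=X_I\cap r^{-1}(C^a_I).
$$
If $r_i(p)>0$ then $i\in I_+$, and if $r_j(p)<1$ then $j\notin I_-$.
Hence $r^{-1}(C^a_I)\subseteq[X_I]$. So the $X^a_I$, patched over the
sets $C^a_I\cap C^a_J$, again form a virtual orbifold $\mc X^a$.

Fix a smooth function $\beta:\mathbb R\to[0,1]$ that equals $1$ on
$(-\infty,1/2]$ and $0$ on $[3/4,\infty)$. Define
$$
w^a_K=\prod_{i\in K}\bigl(1-\beta(r_i/a)\bigr)
\prod_{j\notin K}\beta(r_j/a).
$$
These functions have sum $1$. As a function on the cube, $w^a_K$ has
compact support in $C^a_K$. Moreover, it vanishes on $C^{a/2}_I$
unless $K\subseteq I$. Therefore, for {\em arbitrary} covariant tensors
$T_K$ on the charts $X_K$, the averages
\begin{equation}\label{eqn_avg}
\sum_{K\subseteq I}w^a_K\,\phi_{I,K}^*T_K\qquad\mbox{on }X^{a/2}_I
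\end{equation}
correspond under pull-back. The same holds for fiber metrics and
connections on the bundles $E_j$.

\subsection{Stokes' theorem}

Call a family of forms $\omega_I$ on $X^a_I$ {\em proper} if each map
$r:\supp\omega_I\to C^a_I$ is proper and $\phi_*\omega_J=\omega_I$ on
the overlaps. Here $\phi_*$ is fiber integration. For such a family
put
$$
\int\omega=\sum_I\int_{X_I}w^a_I\omega_I.
$$
Fix a smooth function $\chi$ supported in $[-1,1]$ with $\chi(0)=1$.
For a $1$-form $\lambda$ we have $D\lambda=-\lambda(v)+d\lambda$, and
we define $\chi(D\lambda)$ by the finite Taylor expansion in
$d\lambda$. It vanishes where $|\lambda(v)|>1$.

\begin{lemma}\label{lemma_stokes}
\begin{enumerate}
\item A compactly supported virtual form $\zeta$ is proper for every
$a$, and $\int\zeta=\int_X\zeta$.
\item If $\omega$ is proper and closed, and $\lambda$ is a $1$-form on
$\mc X^a$, then
$$
\int\omega\wedge\chi(D\lambda)=\int\omega.
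$$
\end{enumerate}
\end{lemma}

\n{\bf Proof. }(1) Let $T\subset C^a_I$ be compact. The part of
$\supp\zeta_I$ over $T$ is the union over $K$ of its closed subsets
where $\eta_K\geq2^{-n}$. The corresponding subset of $\supp\zeta_K$ is
compact. Project it to $X_{I\cap K}$ and take the preimage in
$\supp\Theta_{I,I\cap K}$. This is a compact set containing the $K$-th
subset. Hence $\zeta$ is proper. Next,
\begin{equation}\label{eqn_switch}
\int_{X_I}\eta_Iw^a_K\zeta_I=\int_{X_K}\eta_Iw^a_K\zeta_K,
\end{equation}
since fiber integration turns both into the same integral over
$X_{I\cap K}$. Now sum over $I$ and $K$.

(2) Let $\xi$ be any proper family. Stokes' theorem in each chart,
followed by a change of charts as in \eqref{eqn_switch}, gives
$$
\int D\xi=-\sum_{I,K}\int_{X_I}w^a_K\,dw^a_I\wedge\xi_I
=-\sum_K\int_{X_K}w^a_K\,d\Bigl(\sum_Iw^a_I\Bigr)\wedge\xi_K=0.
$$
Write $\chi(s)=1+s\psi(s)$ and take
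$\xi=\lambda\wedge\psi(D\lambda)\wedge\omega$. Then
$D\xi=(\chi(D\lambda)-1)\wedge\omega$. q.e.d.

\medskip
The proof of (2) only uses that the maps $\phi$ are oriented
equivariant fiber bundles of even fiber dimension that preserve $r$.

\section{Localization on $G$-virtual orbifolds}

We first describe the right hand side of the formula, and then prove
it.

\subsection{Normal bundles and Euler forms}\label{sect_euler}

Let $F_I\subseteq X_I$ be the fixed locus. The $F_I$ form a virtual
orbifold, with virtual space $X^G$. The derivative of $v$ along $F_I$
is an endomorphism $A$ of $TX_I|_{F_I}$, skew for every invariant
metric. Its kernel is $TF_I$. Its image is the normal bundle $N_I$, on
which $A$ is invertible.

Over $F_I$, the bundle $X_{J,I}$ is the sum $E^f\oplus P$ of its fixed
and moving parts. The total space of $E^f$ is $F_J\cap X_{J,I}$, and
over it we have an exact sequence
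$$
0\to P\to N_J\xrightarrow{d\phi}N_I\to0.
$$
The action orients $N_I$ and $P$, and hence $F_I$ and $E^f$. As in
\cite[\S3.5, \S4.2]{CT}, the Euler form is defined by means of Thom
forms $\Theta^f$, $\Theta^P$, $\Lambda_I$ of $E^f$, $P$, $N_I$ such
that
\begin{equation}\label{eqn_split}
\Theta_{J,I}|_{E^f\oplus P}=\Theta^f\wedge\Theta^P,\qquad
\Lambda_J=\Lambda_I\wedge\Theta^P.
\end{equation}
The second equation refers to an equivariant splitting of the
sequence. Any such data are allowed; a construction of the $\Lambda_I$
is given in \S\ref{sect_exist}. The {\em Euler form} $e_G(X^G)=(e_I)$
consists of the restrictions of the $\Lambda_I$ to the zero sections.

Let $\zeta$ be a compactly supported virtual form, and put
$\gamma_I=\zeta_I|_{F_I}/e_I$. By \eqref{eqn_split},
$\gamma_J=\gamma_I\wedge\Theta^f$. So $\gamma$ is a compactly
supported virtual form on the fixed locus. In \cite{CT} it is denoted
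by $e_\zeta(X^G)$.

\subsection{What happens on an overlap?}\label{sect_model}

The classical proofs start from a $1$-form $\lambda$ with
$\lambda(v)>0$ off the fixed locus. On a virtual orbifold there may be
none. For example, let $X_\emptyset$ be a point, and let
$X_{\{1\}}=\mathbb C$ be a bundle over it, with the rotation action.
Then every $1$-form on $\mc X$ is zero.

In this example, however, $\zeta_{\{1\}}$ is a multiple of a Thom
form. Pulling it back by the linear map $z\mapsto z+tv(z)$ shrinks its
support to size $O(1/t)$ and preserves its integral. In general we use
both devices. The factor $\chi(t^2D\lambda)$ controls the directions
that $\lambda$ sees, and this linear map controls the others.

\subsection{The localization formula}

\begin{theorem}\label{thm_loc}
Let $\mc X$ be a $G$-virtual orbifold, $\zeta$ a closed compactly
supported virtual form, and $\alpha$ a closed form on $\mc X$. Let
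$e_G(X^G)$ be an Euler form as in \S\ref{sect_euler}. Then
$$
\mu_\zeta(\alpha)=\int_{X^G}
\frac{i_{X^G}^*(\alpha\wedge\zeta)}{e_G(X^G)}.
$$
\end{theorem}

\n{\bf Proof. }Replacing $\zeta$ by $\alpha\wedge\zeta$, we have to
show that $\int_X\zeta=\int_{X^G}\gamma$.

\medskip\n{\em Step 1: deforming the fibers.} Choose invariant fiber
metrics and connections on the $E_j$ in each chart, and average them
by \eqref{eqn_avg} with $a=1$. Then replace each connection by its
mean with its adjoint. On $\mc X^{1/2}$, each $E_j$ now has a metric
and a metric connection that correspond under pull-back.

For $j\in J$, the subset $\{r_j<1/2\}$ of $X^{1/2}_J$ is the total
space of $E_j$. Let $\kappa_j$ be the projection of its tangent bundle
onto the vertical part. The action and the connection both preserve
the metric. So at $o_j\in E_j$ we have $\kappa_j(v)=m_jo_j$, where
$m_j$ is an invariant skew endomorphism of $E_j$. The function
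$\sigma_j=\beta(2r_j)$ vanishes for $r_j\geq3/8$. On $X^{1/2}_J$ define
$$
\kappa=\sum_{j\in J}\sigma_j\kappa_j,\qquad
h_t(z)=z+t\,\kappa(v(z)).
$$
The addition is taken in the fibers. To be precise, given
$c\in C^{1/2}_J$, let $I=\{i\mid c_i\geq1/2\}$. For $r$ near $c$ the
$\sigma_i$ with $i\in I$ vanish, and
\begin{equation}\label{eqn_local}
X_J=\bigoplus_{j\in J-I}E_j\ \mbox{ over }X_I,\qquad
h_t=1+t\bigoplus_{j\in J-I}\sigma_jm_j.
\end{equation}
Since the $m_j$ are skew, every point $o$ of this bundle satisfies
\begin{equation}\label{eqn_pyth}
|h_t(o)|^2=|o|^2+t^2|\kappa(v(o))|^2.
\end{equation}
Thus $h_t$ is an equivariant diffeomorphism, isotopic to the identity.
It preserves $r$ and commutes with the maps $\phi$. So $h_t^*\zeta$ is
proper and closed, and has the same integral as $\zeta$.

\medskip\n{\em Step 2: concentration at the fixed locus.} Choose
invariant Riemannian metrics on the charts, and average them by
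\eqref{eqn_avg} with $a=1/2$. This gives a semi-definite tensor $g$
and a $1$-form $\lambda=g(v,\cdot)$ on $\mc X^{1/4}$. From now on we
work on $\mc X^{1/4}$ and write $w_J=w^{1/4}_J$. On each chart, the
quadratic form
$$
q(\xi)=g(\xi,\xi)+|\kappa(\xi)|^2
$$
is positive definite. Indeed, at a given point choose $K$ with
$w^{1/2}_K>0$. Then $\sigma_j>0$ for all $j\notin K$. If
$g(\xi,\xi)=0$, then $\xi$ is tangent to the fiber of $\phi_{J,K}$,
and $\kappa$ is injective on such vectors.

By Step 1 and Lemma \ref{lemma_stokes}, for all $t$,
\begin{equation}\label{eqn_left}
\int_X\zeta=\sum_J\int_{X_J}w_J\,h_t^*\zeta_J\wedge\chi(t^2D\lambda).
\end{equation}
Cover the support of $w_J$ in the cube by finitely many compact sets
over which \eqref{eqn_local} holds. By \eqref{eqn_pyth} and the
properness of $\zeta$, the support of the $J$-th integrand stays in a
fixed compact set, and $t|\kappa(v)|$ is bounded on this support. The
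last factor forces $t^2g(v,v)\leq1$. Hence $q(v)=O(t^{-2})$ on the
support. Since $A$ is invertible on $N_J$, the support lies within
distance $O(1/t)$ of $F_J$.

\medskip\n{\em Step 3: the limit.} In each chart separately, choose an
equivariant tubular neighborhood map $\tau$, defined near the zero
section of $\pi:N_J\to F_J$. No compatibility between charts is
required. Put $\tau_t(y)=\tau(y/t)$. By Step 2, for large $t$ the
pull-back of the $J$-th integrand by $\tau_t$ is supported in a fixed
compact subset of $N_J$. We compute its limit as $t\to\infty$. All
limits below come from Taylor's formula, and hold locally uniformly
with all derivatives.

The vector field $\kappa(v)$ vanishes on $F_J$, with derivative
$\kappa A$. As $\kappa$ is invariant, it commutes with $A$. So
$L=\kappa A$ is an endomorphism of $N_J$, and in the description
\eqref{eqn_local} it takes values in $P$. We get
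$$
h_t\circ\tau_t\to k,\qquad\mbox{where } k(y)=\pi(y)+Ly.
$$

Along $F_J$, the invariance of $g$ gives $g(Ay,\xi)=-g(y,A\xi)=0$ for
$\xi\in TF_J$. Take bundle coordinates $(x,y)$ on $N_J$. Then the
$dy$-coefficients of $\tau^*\lambda$ are $O(|y|)$ and the
$dx$-coefficients are $O(|y|^2)$. Hence $t^2\tau_t^*\lambda$ converges
to an invariant $1$-form $\lambda^0$ on $N_J$, and
$\lambda^0(v)=g(Ay,Ay)$. On an overlap,
$\tau_t^{-1}\circ\phi\circ\tau_t\to d\phi$. So the forms $\lambda^0$
correspond under the maps $d\phi:N_J\to N_I$. Passing to the limit in
\eqref{eqn_left}, we obtain
\begin{equation}\label{eqn_limit1}
\int_X\zeta=\sum_J\int_{N_J}w_J\,k^*\zeta_J\wedge\chi(D\lambda^0).
\end{equation}

\medskip\n{\em Step 4: the other side.} On $N_J$ put
$\omega_J=\gamma_J\wedge\Lambda_J$. The map $d\phi:N_J\to N_I$ has
fiber $E^f\oplus P$, and
$\omega_J=\omega_I\wedge\Theta^f\wedge\Theta^P$. So $\omega$ is a
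proper closed family on the $N_J$, with integral $\int_{X^G}\gamma$.
The derivative of $h_t$ on $N_J$ is $1+tL$. Hence, for $t>0$, the map
$L+1/t$ is an orientation preserving equivariant automorphism of $N_J$
that commutes with the maps $d\phi$. Lemma \ref{lemma_stokes}(2),
applied to the $N_J$, gives
$$
\int_{X^G}\gamma=\sum_J\int_{N_J}
w_J\,(L+1/t)^*\omega_J\wedge\chi(D\lambda^0).
$$
On the support of the integrand, $\pi(y)$ stays in a compact set,
$g(Ay,Ay)\leq1$, and $|Ly+y/t|\leq R$ for a constant $R$. Therefore
$$
q(Ay)=g(Ay,Ay)+|Ly|^2\leq1+(R+|y|/t)^2.
$$
This bounds $|y|$ uniformly for large $t$. Letting $t\to\infty$, we
get
\begin{equation}\label{eqn_limit2}
\int_{X^G}\gamma=\sum_J\int_{N_J}w_J\,L^*\omega_J\wedge\chi(D\lambda^0).
\end{equation}

Finally, in the description \eqref{eqn_local}, $k(y)$ is the point of
$E^f\oplus P$ with components $\pi(y)$ and $Ly$. So
\eqref{eqn_split} gives
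$$
k^*\zeta_J=\zeta_I|_{F_I}\wedge\Theta^f\wedge L^*\Theta^P
=(\gamma_I\wedge\Theta^f)\wedge(e_I\wedge L^*\Theta^P)=L^*\omega_J.
$$
Thus \eqref{eqn_limit1} and \eqref{eqn_limit2} agree. q.e.d.

\subsection{Existence of Euler forms}\label{sect_exist}

The next lemma plays no role in the proof above. It supplies the forms
$\Lambda_I$ that appear in the statement, whose construction is left
to the reader in \cite{CT}. Let $P_j$ be the moving part of $E_j$ over
the fixed locus.

\begin{lemma}\label{lemma_exist}
Suppose that on each overlap $\Theta^P=\bigwedge_{j\in J-I}\Theta^P_j$,
where the $\Theta^P_j$ are Thom forms of the $P_j$ that correspond
under pull-back. Then forms $\Lambda_I$ as in \eqref{eqn_split} exist
on $\mc X^{1/4}$.
\end{lemma}

\n{\bf Proof. }Choose any Thom form $\Lambda'_K$ of each $N_K$. On
overlaps, the connections of Step 1 embed $N_K$ horizontally in $N_J$.
Consider the bundle map
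$$
\Sigma_J:\bigoplus_{K\subseteq J}N_K\oplus\bigoplus_{j\in J}P_j\to N_J,
\qquad(y_K,p_j)\mapsto\sum_Kw^{1/2}_Ky_K+\sum_j\sigma_jp_j.
$$
It is onto, because $w^{1/2}_K>0$ implies $\sigma_j>0$ for
$j\notin K$. Integrating
$\bigwedge_K\Lambda'_K\wedge\bigwedge_j\Theta^P_j$ along its fibers
gives a Thom form $\Lambda_J$. On an open set where the coefficient of
a summand vanishes, that summand integrates to $1$ and may be omitted.
So $\Lambda_J$ is well defined, although a summand need only exist
near the support of its coefficient. On the overlap with $X^{1/4}_I$
we have $\sigma_j=1$ for $j\notin I$, and $w^{1/2}_K=0$ for
$K\not\subseteq I$. Hence $\Sigma_J=\Sigma_I\oplus\mathrm{id}_P$ and
$\Lambda_J=\Lambda_I\wedge\Theta^P$. q.e.d.

\section{Localization for Fredholm systems}\label{sect_fred}

It remains to check that the invariant of a Fredholm system is an
integral of the kind treated above.

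\subsection{The virtual orbifold of a Fredholm system}

A {\em $G$-Fredholm system} $(\mc B,\mc F,S)$ consists of an
equivariant Hilbert orbifold bundle $\mc F$ over a Banach $G$-orbifold
$\mc B$, and a smooth equivariant section $S$. The zero set $M$ is
compact, and the linearization $dS_x$ is Fredholm for $x\in M$.

The invariant $\Phi_G$ of \cite[\S6]{CT} is defined from a {\em local
stabilization system}. This consists of invariant open sets
$U_1,\ldots,U_n$, oriented equivariant Euclidean bundles
$\mc O_i\to U_i$ of even rank, and equivariant bundle maps
$s_i:\mc O_i\to\mc F$, such that
$$
\mathrm{Im}\,dS_x+\sum_i\mathrm{Im}\,s_i(x)=\mc F_x\qquad
\mbox{for } x\in M.
$$
Each $s_i$ is cut off inside $U_i$. That is, it vanishes outside a
closed invariant set $Q_i$, and there is a smooth invariant function
$r_i:\mc B\to[0,1]$, supported in $U_i$, that equals $1$ on $Q_i$. (In
\cite{CT}, $U_i$ is a ball and $Q_i$ is the closure of $\frac34U_i$.)
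We fix any such system.

Let $B_I=\bigcap_{i\in I}U_i-\bigcup_{j\notin I}Q_j$. Let $V_I$ be the
set of points $(x,o)\in\bigoplus_{i\in I}\mc O_i|_{B_I}$ that solve
\begin{equation}\label{eqn_stab}
S(x)+\sum_is_i(o_i)=0
\end{equation}
and are regular, meaning that the linearization is Fredholm and onto.
It is a finite dimensional orbifold. For $I\subseteq J$, the maps
$s_j$ with $j\in J-I$ vanish over $B_I\cap B_J$. So over this set
$V_J$ is the pull-back of $\bigoplus_{j\in J-I}\mc O_j$ to $V_I$. Thus
$\mc V=(V_I)$ satisfies (V1) and (V2), with
$$
E_j=\mc O_j,\qquad I_-=\{i\mid x\in Q_i\},\qquad
I_+=\{i\mid x\in U_i\}.
$$
As the definition of $\Phi_G$ requires, we assume that $\mc V$ is
oriented. Let $V$ be its virtual space.

Take Thom forms $\Theta_i$ of $\mc O_i$, supported in
$|o_i|\leq\delta$, that split over the fixed locus as in
\eqref{eqn_split}. The local construction of \cite{CT} provides such
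forms. Around a non-fixed orbit, $U_i$ can be taken to miss the fixed
locus. Around a fixed point, $\mc O_i$ is the product bundle of a
representation, and we multiply Thom forms of its fixed and moving
summands. The forms $\theta_I=\bigwedge_{i\in I}\Theta_i$ make up a
closed virtual form $\theta_G$ on $\mc V$.

Let $\eta_I$ be given by the formula for $w^1_I$, using the cut-off
functions $r_i$ above. Since $r^{-1}(C^1_I)\subseteq B_I$, this is a
partition of unity on $\mc V$.

\begin{lemma}\label{lemma_compact}
If $\mc B$ is replaced by a small invariant neighborhood of $M$, and
$\delta$ is then taken small, each $\eta_I\theta_I$ has compact
support in $V_I$.
\end{lemma}

\n{\bf Proof. }Let $Z_\delta$ be the set of $x$ over which
\eqref{eqn_stab} has a solution with all $|o_i|\leq\delta$. Near a
point $x\in M$, only the $s_i$ with $x\in Q_i$ enter the equation. By
the implicit function theorem, the solutions near $(x,0)$ are regular
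and form a locally compact set. As $M$ is compact, it therefore has a
closed neighborhood $B$ such that, for small $\delta$, the set
$Z_\delta\cap B$ is compact and all solutions over $B$ with
$|o_i|\leq\delta$ are regular.

Let $B'\subseteq B$ be an invariant open neighborhood of $M$. The
compact sets $Z_\delta\cap B$ decrease to $M$ as $\delta\to0$, so they
lie in $B'$ for small $\delta$. After replacing $\mc B$ by $B'$, the
set $Z_\delta$ is compact. The solutions with $|o_i|\leq\delta$ over
$Z_\delta\cap\supp\eta_I\subseteq B_I$ then form a compact subset of
$V_I$. It contains the support of $\eta_I\theta_I$. q.e.d.

\subsection{Virtual localization formula}

A closed equivariant form $\alpha$ on $\mc B$ pulls back to a closed
form on $\mc V$. By definition,
$\Phi_G(\alpha)=\mu_{\theta_G}(\alpha)$. Euler forms $e_G(V^G)$ exist
by Lemma \ref{lemma_exist}, after a shrinking of the charts which, by
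Lemma \ref{lemma_stokes}(1), does not change $\Phi_G$.

\begin{theorem}\label{thm_fred}
Let $(\mc B,\mc F,S)$ be a $G$-Fredholm system, with $\mc V$ and
$\theta_G$ as above. For every Euler form $e_G(V^G)$ and every closed
$\alpha\in\Omega^*_G(\mc B)$,
$$
\Phi_G(\alpha)=\int_{V^G}
\frac{i^*_{V^G}(\alpha\wedge\theta_G)}{e_G(V^G)}
=\mu_{e_{\theta_G}(V^G)}(i^*_{V^G}\alpha).
$$
\end{theorem}

\n{\bf Proof. }By Lemma \ref{lemma_compact}, Theorem \ref{thm_loc}
applies to $\mc V$ and $\zeta=\theta_G$. This gives the first equality.
The second is the definition of $e_{\theta_G}(V^G)$. q.e.d.

\end{document}
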